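\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\newcommand\ol{\overline}
\newcommand\tr{\triangle}
\newcommand\al{\alpha}
\newcommand\eps{\varepsilon}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lemma}[prop]{Lemma}

\begin{document}

\title{Quotient-Free Sets and the Checkerboard Coloring in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ consist of $r$ pairwise coprime integers greater than one. The maximal upper density of a set of integers with no quotient in $A$ is governed by the largest sets of non-adjacent lattice points in the dilates of an $r$-dimensional simplex. Khovanova and Konyagin showed that for $r=2$ one color of the checkerboard is always such a set.

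We prove that for every $r$ this holds with finitely many exceptions, whose size is bounded by a power of $\max A$. Thus the maximal upper density is the checkerboard series plus a finite sum. A power of $\max A$ is necessary. For each $r\ge3$ the finite sum is positive for almost all $A$, and it is zero for infinitely many $A$.
\end{abstract}

\section{Introduction}

\subsection{Definitions and notation}

Throughout, $r\ge2$ and $A=\{a_1,\dots,a_r\}$, where $1<a_1<\dots<a_r$ are pairwise coprime integers. A set $S\subset\N$ is \emph{$A$-quotient-free} if $x/y\notin A$ for all $x,y\in S$. We study
$$\ol\rho(A)=\sup_S\ \limsup_{X\to\infty}\frac{|S\cap[1,X]|}{X},$$
where $S$ runs through the $A$-quotient-free sets.

Let $m_1<m_2<\cdots$ be the integers $a_1^{x_1}\cdots a_r^{x_r}$ with $x_i\in\Z_+=\{0,1,\dots\}$. We write $f(t)$ for the largest size of an $A$-quotient-free subset of $\{m_1,\dots,m_t\}$. Split $\{m_1,\dots,m_t\}$ into $A_0(t)$ and $A_1(t)$ according to the parity of $x_1+\dots+x_r$. Both parts are $A$-quotient-free, so
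$$f(t)\ge g(t):=\max\left(|A_0(t)|,|A_1(t)|\right).$$
Put
$$\varphi(A)=\prod_{i=1}^r\left(1-\frac1{a_i}\right),\qquad
\ol\sigma(A)=\varphi(A)\sum_{t=1}^\infty g(t)\left(\frac1{m_t}-\frac1{m_{t+1}}\right).$$
Unless we say otherwise, the constants in $O$, $\ll$ and $\gg$ depend only on $r$. The letter $C$ denotes a sufficiently large constant depending only on $r$, which may change from one statement to the next.

\subsection{Known results}

The starting point is a formula of Chen and Yang \cite{Chen}; see also \cite[Theorem~2]{KK}.

\begin{thm}\label{CY} We have
$$\ol\rho(A)=\varphi(A)\sum_{t=1}^\infty f(t)\left(\frac1{m_t}-\frac1{m_{t+1}}\right).$$
\end{thm}

Hence $\ol\rho(A)\ge\ol\sigma(A)$, with equality exactly when $f=g$. Every term of this series involves its own extremal problem. Khovanova and Konyagin \cite{KK} solved all these problems for two quotients, which confirmed a conjecture from \cite{Chen}.

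\begin{thm}\label{KKthm} If $r=2$, then $f(t)=g(t)$ for all $t$, and $\ol\rho(A)=\ol\sigma(A)$.
\end{thm}

The planar fact behind Theorem~\ref{KKthm} also appears, for arbitrary staircases, in a note of Cassaigne and Zimmermann \cite{CZ}; see \cite[Lemma~1]{WW}. The maximal asymptotic density, as opposed to the upper one, was found in \cite{KK} for all $r$. We know of no earlier counterpart of Theorem~\ref{KKthm} for $r\ge3$.

There is a parallel problem on sets containing no configuration $\{n,a_1n,\dots,a_rn\}$. For $A=\{2,3\}$, Li, Li and Yang \cite{LLY} recently showed that a coloring with three colors solves it after a local correction. For $r$ primes, Veselinov \cite{Ves} found the analog of $f(t)$ up to an error of order $t^{1-1/r}$. We do not use these results.

\subsection{Statement of new results}

Our main result applies to any number of quotients.

\begin{thm}\label{main} There is an effective constant $C=C(r)$ such that
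$$f(t)=g(t)\quad\text{for all}\quad t\ge t_0:=a_r^{C}.$$
Consequently,
\begin{equation}\label{formula}
\ol\rho(A)=\ol\sigma(A)+\varphi(A)\sum_{t<t_0}\bigl(f(t)-g(t)\bigr)\left(\frac1{m_t}-\frac1{m_{t+1}}\right).
\end{equation}
If $a_2\le2a_1$, one can take $t_0=a_r^r(\ln a_r)^C$.
\end{thm}

In particular, $\ol\rho(A)-\ol\sigma(A)$ is rational, and a finite computation decides whether it is zero.

One would like to have $f(t)=g(t)$ for every $t$, but this is false. For $A=\{4,5,9\}$ we have $m_{14}=125$ and $|A_0(14)|=|A_1(14)|=7$, while the eight numbers
$$1,\ 36,\ 45,\ 64,\ 80,\ 81,\ 100,\ 125$$
form an $A$-quotient-free set. Such exceptions are typical, and they can occur late.

\begin{thm}\label{sharp} Let $r\ge3$.
\begin{enumerate}[(i)]
\item Among the sets $A$ with $a_r\le X$, the proportion of those with $\ol\rho(A)>\ol\sigma(A)$ tends to $1$ as $X\to\infty$.
\item There are infinitely many $A$ with $a_r\le2a_1$ such that $f(t)>g(t)$ for some $t\gg(a_r\ln a_r)^r$.
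\end{enumerate}
\end{thm}

So $t_0$ has to be a power of $a_r$, and the exponent $r$ in the last assertion of Theorem~\ref{main} is best possible. We do not know whether this exponent suffices without the condition $a_2\le2a_1$. The finite sum in (\ref{formula}) can also vanish.

\begin{thm}\label{none} For every $r\ge3$ there are infinitely many sets $A$ of $r$ primes with $\ol\rho(A)=\ol\sigma(A)$.
\end{thm}

The proofs are geometric. Given weights $0<\al_1\le\dots\le\al_r$, put
$$w(x)=\al_1x_1+\dots+\al_rx_r,\qquad \tr_c=\{x\in\Z_+^r:\ w(x)\le c\}.$$
Two points are \emph{neighbors}, and form an \emph{edge}, if they differ by one of the unit vectors $e_1,\dots,e_r$. A set containing no edge is \emph{independent}. A point $x$ is \emph{white} if $|x|=x_1+\dots+x_r$ is even, and \emph{black} otherwise. We call $c$ \emph{exceptional} if $\tr_c$ has an independent subset larger than each of its two color classes.

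If $\al_i=\ln a_i$ and $t=|\tr_c|$, the map $x\mapsto\prod a_i^{x_i}$ takes $\tr_c$ bijectively onto $\{m_1,\dots,m_t\}$, and independent sets correspond to $A$-quotient-free sets. Thus $f(t)>g(t)$ if and only if $c$ is exceptional. The finiteness of the set of exceptional simplices needs no arithmetic assumption.

\begin{thm}\label{geom} For any real weights $0<\al_1<\dots<\al_r$ and all sufficiently large $c$, one of the two color classes is a largest independent subset of $\tr_c$.
\end{thm}

For every $r\ge3$ this becomes false if equal weights are allowed; see Remark~\ref{ties}.

Here is the plan. An exceptional simplex splits into a region where an optimal set uses white points and a region where it uses black points. We show that both regions have volume of order $c^r$, so that the number of edges between them is at least of order $c^{r-1}$. Then we move the slanted face slightly. Those edges force the balance of colors in each region to oscillate, and the smaller region has too few points near the face to allow this.

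Several tools come from elsewhere. Shifting points along an axis is the basic move in \cite{KK}. Chandgotia, Sheffield and Wolfram \cite{CSW} studied the boundaries of sets that violate Hall's matching condition in $\Z^3$ as discrete minimal surfaces. Our Lemma~\ref{thick} follows the classical density estimate for minimal surfaces \cite{Giusti}. Lemma~\ref{paths} uses the method of canonical paths \cite{JS}, and Lemma~\ref{cut}(ii) adapts a standard property of odd cutsets; see \cite{FS}.

\section{The Proof of Theorem~\ref{main} and Theorem~\ref{geom}}

\subsection{Deficient sets}

For a set $Z\subset\tr_c$ of one color, let $\Gamma(Z)$ be the set of its neighbors in $\tr_c$, and let
$$d(Z)=|\Gamma(Z)|-|Z|.$$
We call $Z$ \emph{deficient} if $d(Z)<0$.

\begin{lemma}\label{hall} A number $c$ is exceptional if and only if $\tr_c$ has deficient sets of both colors. In that case let $I_0$ and $I_1$ be the white and black parts of a largest independent set. Then each of them is deficient and minimizes $d$ among the sets of its color, and
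$$P=I_0\cup\Gamma(I_0),\qquad Q=I_1\cup\Gamma(I_1)$$
form a partition of $\tr_c$.
\end{lemma}

\begin{proof}
Let $W$ and $B$ be the white and black classes. The largest independent set with white part $Z$ is $Z\cup(B\setminus\Gamma(Z))$, and it has $|B|-d(Z)$ points. So an independent set larger than $B$ exists exactly when a white deficient set does. Also $I_0$ minimizes $d$, and $I_1=B\setminus\Gamma(I_0)$. The same holds with the colors exchanged; in particular $I_0=W\setminus\Gamma(I_1)$.
\end{proof}

For the rest of this section the weights are distinct, and
$$n=\frac c{\al_r},\qquad \lambda=\frac{\al_r}{\al_2},\qquad K=\frac{\al_r}{\min_{i<r}(\al_{i+1}-\al_i)}.$$
Note that $\lambda,K\ge1$. An \emph{$i$-line} is a lattice line parallel to $e_i$, and a \emph{segment} is a set of consecutive points on such a line. The non-empty intersections of a simplex with $1$-lines are its \emph{columns}.

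\subsection{A lower estimate for the two regions}

We need the Loomis--Whitney inequality \cite{LW}: if a finite subset of $\Z^r$ meets at most $N$ lines in each coordinate direction, then it has at most $N^{r/(r-1)}$ points.

\begin{lemma}\label{iso} Let $Z\subset\tr_c$ be of one color, and let $x_i\ge1$ on $Z$ for some $i$. Suppose that either
\begin{enumerate}[(a)]
\item $w(x)\le c-2\al_r$ on $Z$, or
\item $x_j\ge1$ on $Z$ for some $j>i$.
\end{enumerate}
Then
$$d(Z)\gg\lambda^{-1}\min\left(|Z|/K,\ |Z|^{1-1/r}\right).$$
\end{lemma}

\begin{proof}
Write $d=d(Z)$. Since $Z-e_i\subset\Gamma(Z)$, the set
$$U=\{y\in\Gamma(Z):\ y+e_i\notin Z\}$$
has exactly $d$ points. It suffices to prove that
\begin{equation}\label{isogoal}
|Z|\le14\lambda Kd+(15\lambda d)^{r/(r-1)}.
\end{equation}

For $s\le c$ let $b(s)$ be the number of $z\in Z$ with $s-2\al_r<w(z)\le s$. Fix $k$, and let $z$ be the last point of $Z\cap\tr_s$ on a line of direction $e_i+e_k$. Either $z$ is counted by $b(s)$, or $z+e_k\in U$. So at most $d+b(s)$ such lines meet $Z\cap\tr_s$. The vectors $e_i+e_k$, $1\le k\le r$, form a basis of the lattice of vectors with even coordinate sum, and $Z$ lies in one coset of this lattice. The Loomis--Whitney inequality in this basis gives
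\begin{equation}\label{lw}
|Z\cap\tr_s|\le(d+b(s))^{r/(r-1)}.
\end{equation}
In case (a) we have $b(c)=0$, and (\ref{isogoal}) follows.

In case (b) put $v=e_i-e_j$ and $\eta=\al_j-\al_i$, so that $w(v)=-\eta<0$. If $z\in Z$ and $z+v\notin Z$, then $z-e_j\in U$. Hence
\begin{equation}\label{diag}
|\{z\in Z:\ z+v\notin Z\}|\le d.
\end{equation}
Suppose first that $\eta\ge\al_i$. Then $\eta\ge\al_j/2\ge\al_r/(2\lambda)$. By (\ref{diag}), at most $d$ lines of direction $v$ meet $Z$. Each of them contributes at most $2\al_r/\eta+1\le5\lambda$ to $b(c)$. So (\ref{lw}) with $s=c$ proves (\ref{isogoal}).

Now suppose that $\eta<\al_i$. Then $\al_i>\al_j/2\ge\al_r/(2\lambda)$. Put $m=\lfloor\al_i/\eta\rfloor$, so that
$$1\le m\le K,\qquad \al_i/2<m\eta\le\al_i.$$
Call $z\in Z$ \emph{marked} if $\lfloor(c-w(z))/\al_i\rfloor$ is odd. Since $Z$ has one color, its points on an $i$-line are all marked or all unmarked. If they are marked and $z$ is the last one, then $z+e_i\in U$. So the marked points lie on at most $d$ of the $i$-lines. It follows that at most $d(2\lambda m+2)$ marked points satisfy $w>c-2m\al_r-2\al_i$.

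By (\ref{diag}), for all but at most $2md$ points $z\in Z$, the three points $z$, $z+mv$, $z+2mv$ belong to $Z$. Along such a triple the integer $\lfloor(c-w)/\al_i\rfloor$ grows by $0$ or $1$ at each step, and it grows at least once. So one of the three points is marked. Therefore
$$|Z\setminus\tr_{c-2m\al_r}|\le2md+3d(2\lambda m+2)\le14\lambda md.$$
The left side is the sum of $b(c-2l\al_r)$ over $0\le l<m$. Thus $b(s)\le14\lambda d$ for one of these values $s=c-2l\al_r$. Together with (\ref{lw}) and $|Z\setminus\tr_s|\le14\lambda Kd$, this proves (\ref{isogoal}).
\end{proof}

\begin{lemma}\label{thick} Let $n\ge C\lambda K\ln(2K)$. Suppose that $I\subset\tr_c$ is deficient and minimizes $d$ among the sets of its color. Then $I$ has a subset of size $\gg(n/\lambda)^r$ on which every coordinate takes at most $n$ values.
\end{lemma}

\begin{proof}
Put $\ell_0(x)=c-w(x)$ and $\ell_k(x)=\al_kx_k$ for $1\le k\le r$. These $r+1$ functions add up to $c$, and each changes by at most $\al_r$ along an edge. Say that the index $k$ is \emph{large} at $x$ if $\ell_k(x)\ge c/(2r+2)$. Every point has a large index.

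We claim that some $z\in I$ has two large indices. Otherwise split $I$ into sets $J_0,\dots,J_r$ according to the unique large index. We have $\ell_k>c/2$ on $J_k$ and $\ell_k<c/6$ on the other sets. As $c/3>2\al_r$, the sets $\Gamma(J_k)$ are disjoint. Moreover $J_0+e_1\subset\Gamma(J_0)$, and $J_k-e_k\subset\Gamma(J_k)$ for $k\ge1$. So $d(I)=\sum d(J_k)\ge0$, a contradiction.

Fix such a point $z$, and put
$$Z_h=\{x\in I:\ \|x-z\|_1\le2h\},\qquad V_h=|Z_h|,\qquad T=\lfloor n/(8r+8)\rfloor.$$
On $Z_T$ two of the functions $\ell_k$ are at least $c/(4r+4)\ge2\al_r$. So Lemma~\ref{iso} applies to $Z_h$ for $0\le h\le T$. On the other hand,
$$d(I)=d(Z_h)+d(I\setminus Z_h)-|\Gamma(Z_h)\cap\Gamma(I\setminus Z_h)|,$$
and $d(I\setminus Z_h)\ge d(I)$. Every point of the last intersection has a neighbor in $Z_{h+1}\setminus Z_h$. Hence $d(Z_h)\le2r(V_{h+1}-V_h)$, and
$$V_{h+1}\ge V_h+\theta\lambda^{-1}\min\left(V_h/K,\ V_h^{1-1/r}\right)$$
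with some $\theta=\theta(r)\in(0,1]$.

We have $V_0=1$. While $V_h\le K^r$, each step multiplies $V_h$ by at least $1+\theta/(\lambda K)$. So $V_h$ exceeds $K^r$ after $O(\lambda K\ln(2K))$ steps, which is at most $T/2$ if $C$ is large. Each later step increases $V_h^{1/r}$ by at least $\theta/(2r\lambda)$, because $(1+u)^{1/r}\ge1+u/(2r)$ for $0\le u\le1$. Thus $V_T\gg(n/\lambda)^r$. Every coordinate takes at most $4T+1\le n$ values on $Z_T$.
\end{proof}

\subsection{The edges between the regions}

In this subsection and the next, $c$ is exceptional and $P$, $Q$ are as in Lemma~\ref{hall}. An edge joining $P$ to $Q$ is a \emph{cut edge}. All neighbors of a white point of $P$ lie in $P$. Therefore
\begin{equation}\label{ends}
\text{every cut edge has its black end in $P$ and its white end in $Q$.}
\end{equation}
For $s\le c$ let $E_i(s)$ be the number of cut edges of direction $e_i$ inside $\tr_s$, and let $E(s)=\sum_iE_i(s)$. We never use the color of the origin, so we may exchange $P$ and $Q$ together with the two colors.

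\begin{lemma}\label{paths} Let $P'\subset P\cap\tr_s$ and $Q'\subset Q\cap\tr_s$. Suppose that for each $k$ the coordinate $x_k$ takes at most $n_k$ values on $P'$ and at most $n_k$ values on $Q'$. Then
$$|P'|\,|Q'|\le2^{r-1}E(s)\,n_1\cdots n_r\max_kn_k.$$
\end{lemma}

\begin{proof}
Let $x\in P'$ and $y\in Q'$. Lower the coordinates of $x$, one coordinate after another, to the values $\min(x_k,y_k)$, and do the same for $y$. This gives a path from $x$ to $y$ in $\tr_s$, which must contain a cut edge.

Suppose that a given edge of direction $e_i$ lies on this path. For every $k\ne i$, its $k$th coordinate equals $x_k$ or $y_k$. This leaves at most $2n_k$ choices for $(x_k,y_k)$. There are at most $n_i^2$ choices for $(x_i,y_i)$. Summing over the cut edges gives the lemma.
\end{proof}

The error terms below come from faces of codimension two. Put
$$R=R_1=(1+c/\al_2)^{r-2},\qquad R_i=\lceil\al_i/\al_1\rceil(1+c/\al_1)^{r-2}\quad(i>1).$$
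The quantities $R_i$ with $i>1$ are needed only when all ratios of the weights are rational. Let $T_s=\tr_s\setminus\tr_{s-\al_1}$. This is the set of top points of the columns of $\tr_s$.

\begin{lemma}\label{cut} Let $\al_1\le s\le c$.
\begin{enumerate}[(i)]
\item If $H\ge1$, $s\ge c-H\al_r$ and $n\ge C\lambda^r(K\ln(2K)+H)$, then $E(s)\gg\lambda^{-2r}n^{r-1}$.
\item For every $i$ we have $E(s)\ll E_i(s)+R_i$.
\item We have $\min(|P\cap T_s|,|Q\cap T_s|)\ll E(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take the subsets of $I_0$ and $I_1$ given by Lemma~\ref{thick}. Counting along $r$-lines, we see that each has at most $(H+1)n^{r-1}$ points outside $\tr_s$. So each has $\gg(n/\lambda)^r$ points inside $\tr_s$. Now apply Lemma~\ref{paths} with all $n_k=n$.

(ii) Take a cut edge in $\tr_s$ of direction $e_k$, where $k\ne i$. Translate it by $-e_i$ if its $i$th coordinate is positive, and by $e_i$ otherwise. The translate can leave $\tr_s$ only if the upper end of the original edge satisfies $x_i=0$ and $s-\al_i<w(x)\le s$. Counting along $k$-lines, we get at most $R_i$ such edges for each $k$.

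In all other cases the edge and its translate span a unit square in $\tr_s$. One of the two sides of direction $e_i$ is a cut edge, since otherwise the translate would contradict (\ref{ends}). Each edge lies in at most $2(r-1)$ unit squares, and (ii) follows.

(iii) We may assume that $|P\cap\tr_s|\le|Q\cap\tr_s|$. Put $n_k=\lfloor s/\al_k\rfloor+1$. The box $0\le x_k\le s/(r\al_k)$ shows that $|\tr_s|\ge r^{-r}n_1\cdots n_r$. Hence Lemma~\ref{paths} gives
\begin{equation}\label{vol}
|P\cap\tr_s|\ll(s/\al_1)E(s).
\end{equation}

Let $y\in P\cap\tr_s$ and $y_1=0$. One of the $r$ numbers $s-w(y),\al_2y_2,\dots,\al_ry_r$ is at least $s/r$. Divide these points $y$ into $r$ classes accordingly, and fix a class, of size $p$ say. For the first class put $\gamma(k)=ke_1$. For the class with $\al_jy_j\ge s/r$ put
$$\gamma(k)=ke_1-\lceil k\al_1/\al_j\rceil e_j.$$
The points $y+\gamma(k)$ with $0\le k\le\lfloor s/(r\al_1)\rfloor$ lie in $\tr_s$. Join each of them to the next by a step $-e_j$, if one is needed, followed by a step $e_1$. This gives a path in $\tr_s$ starting at $y$.

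Within the class, an edge of such a path determines $k$ through its first coordinate, and then it determines $y$. So the paths have no common edges, and at least $p-E(s)$ of them stay in $P$. Likewise, all the points $y+\gamma(k)$ are distinct. Thus
$$(p-E(s))\,\frac s{r\al_1}\le|P\cap\tr_s|,$$
and $p\ll E(s)$ by (\ref{vol}). So $O(E(s))$ columns have their bottom point in $P$. Any other column whose top point is in $P$ contains a cut edge. This proves (iii).
\end{proof}

\subsection{The balance of colors}

Let $\psi(x)=(-1)^{|x|}$ on $P$ and $\psi(x)=0$ on $Q$. For $s\le c$ put
$$F(s)=\sum_{x\in\tr_s}\psi(x).$$
Then $F(c)=-d(I_0)>0$. By (\ref{ends}), the sum of $\psi$ over the two ends of an edge is $-1$ for a cut edge and $0$ for any other edge. So the sum of $\psi$ over a segment is at most $1$, and it is at most $0$ if the segment has an even number of points.

\begin{lemma}\label{balance} For $s\le c$ we have
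\begin{align}
F(s)&\le F(s-2l\al_1)+(2l\al_1/\al_r+1)R&&(l\in\Z_+),\label{b1}\\
F(s)&\le F(s-2\al_i)+R&&(2\le i\le r),\label{b2}\\
F(s)+F(s-\al_i)&\le R_i-E_i(s)&&(1\le i\le r).\label{b3}
\end{align}
\end{lemma}

\begin{proof}
The set $\tr_s\setminus\tr_{s-2l\al_1}$ contains either the top $2l$ points of a column of $\tr_s$ or the whole column. Only the second case can give a positive contribution, and then the set contains the bottom point. Counting bottom points along the at most $R$ lines of direction $e_r$ in the face $x_1=0$, we obtain (\ref{b1}).

The set $\tr_s\setminus\tr_{s-2\al_i}$ meets an $i$-line in an edge, in a single point, or not at all. The single points are those with $x_i=0$ and $s-\al_i<w(x)\le s$. For $i\ge2$ they form at most $R$ segments of direction $e_1$. This proves (\ref{b2}).

Finally, add up the values of $\psi$ at both ends of all edges of direction $e_i$ in $\tr_s$. The lower ends form $\tr_{s-\al_i}$, and the upper ends are the points of $\tr_s$ with $x_i\ge1$. So
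$$F(s-\al_i)+F(s)-\sum_{x\in\tr_s,\ x_i=0}\psi(x)=-E_i(s).$$
The face $x_i=0$ is a union of at most $R_i$ disjoint segments, and (\ref{b3}) follows.
\end{proof}

We can now prove a quantitative form of Theorem~\ref{geom}.

\begin{prop}\label{quant} There is a positive integer $M=M(r)$ with the following property. Suppose that, for some $j\ge2$ and $L\in\N$, the numbers $k\al_j/\al_1$ with $k=0,1,\dots,L$ meet every open arc of length $1/(4M)$ in $\R/\Z$. Then every exceptional $c$ satisfies
$$c/\al_r<C\lambda^{3r}\bigl(K\ln(2K)+L\bigr).$$
\end{prop}

\begin{proof}
Suppose that an exceptional $c$ violates this bound. Put $s=c-2L\al_r-\al_1$. By Lemma~\ref{cut}(i) with $H=2L+1$, we have $E(s)\gg\lambda^{-2r}n^{r-1}$. Since $R\ll(\lambda n)^{r-2}$, it follows that $LR\ll E(s)/C$. If $C$ is large, Lemma~\ref{cut}(ii) then gives
\begin{equation}\label{drop}
E_1(s)-13LR\gg E(s)>0.
\end{equation}
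By Lemma~\ref{cut}(iii) and symmetry, we may assume that
\begin{equation}\label{few}
|P\cap T_s|\ll E(s).
\end{equation}
The constants in (\ref{drop}) and (\ref{few}) do not depend on $M$.

Consider the set
$$\Sigma=\{c-2k\al_j-2l\al_1:\ k,l\in\Z_+,\ k\le L\}.$$
By hypothesis, it meets every open interval of length $\al_1/(2M)$ lying to the left of $c-2L\al_r=s+\al_1$. From $F(c)>0$, (\ref{b1}) and (\ref{b2}) we get
$$F(u)\ge-6LR\qquad(u\in\Sigma,\ u\ge s-\al_1).$$
Divide $(s-\al_1,s)$ into $2M$ equal intervals. Choose interior points $u_1<\dots<u_{2M}$, one in each interval, so that $u_m\in\Sigma$ for odd $m$ and $u_m+\al_1\in\Sigma$ for even $m$. For odd $m$ we have $F(u_m)\ge-6LR$. For even $m$, inequality (\ref{b3}) gives
$$F(u_m)\le R-E_1(u_m+\al_1)-F(u_m+\al_1)\le7LR-E_1(s).$$
So $F$ falls by at least $E_1(s)-13LR$ on each of the $M$ disjoint intervals $(u_{2m-1},u_{2m}]$. A fall of $F$ on an interval requires at least that many points $x\in P$ with $w(x)$ in the interval. Hence
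$$M\bigl(E_1(s)-13LR\bigr)\le|P\cap T_s|.$$
This contradicts (\ref{drop}) and (\ref{few}) if $M$ is large in terms of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geom}]
If some $\al_j/\al_1$ is irrational, its multiples are dense in $\R/\Z$, and Proposition~\ref{quant} applies with a suitable $L$.

Otherwise we rescale the weights to integers with greatest common divisor $1$, and we may take $c$ to be an integer. In the rest of this proof the implied constants depend on the weights. Choose $H\in\N$ such that every integer $h\ge H$ is a combination of the weights with coefficients in $\Z_+$. Suppose that $c$ is large and exceptional, and put $s=c-2H$. A bounded number of applications of (\ref{b1}) and (\ref{b2}) gives
\begin{equation}\label{semi}
F(u-2h)\ge F(u)-O(c^{r-2})\qquad(u\le c,\ h\in\N,\ H\le h\le H+\al_r).
\end{equation}

If some $\al_i$ is even, then (\ref{semi}) with $u=c$ yields
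\begin{equation}\label{both}
F(s)+F(s-\al_i)\ge-O(c^{r-2}).
\end{equation}
If all weights are odd, then all points with $w(x)=c$ have the same color. By symmetry we may assume that it is black. Then $F(c-1)\ge F(c)>0$. Using (\ref{semi}) with $u=c$ and with $u=c-1$, we obtain (\ref{both}) for $i=1$.

In either case (\ref{b3}) gives $E_i(s)=O(c^{r-2})$. But $E_i(s)\gg c^{r-1}$ by parts (i) and (ii) of Lemma~\ref{cut}. This is impossible for large $c$.
\end{proof}

\subsection{The proof of Theorem~\ref{main}}

Take $\al_i=\ln a_i$. Then $\al_2>1$ and $\al_{i+1}-\al_i\ge1/a_r$, so
$$\lambda\le\ln a_r,\qquad K\le a_r\ln a_r.$$
By Dirichlet's approximation theorem, there are positive integers $p$ and $q\le4M$ with
$$\eps:=|q\al_2/\al_1-p|<\frac1{4M}.$$
The integers $a_2^q$ and $a_1^p$ are different. Hence
$$\al_1\eps=|\ln a_2^q-\ln a_1^p|\ge\ln(1+a_2^{-q})\ge\tfrac12a_2^{-q}.$$
The multiples of $q\al_2/\al_1$ move around $\R/\Z$ in steps of length $\eps$. So Proposition~\ref{quant} applies with $j=2$ and $L=q\lceil1/\eps\rceil\ll a_2^q\ln a_r$. It shows that every exceptional $c$ satisfies
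$$c\ll(a_r+a_2^q)(\ln a_r)^{3r+3}.$$
Since $|\tr_c|\le(1+c/\ln2)^r$, the inequality $f(t)>g(t)$ implies
\begin{equation}\label{tbound}
t\ll(a_r+a_2^q)^r(\ln a_r)^{3r(r+1)}.
\end{equation}
As $q\le4M$, this gives $t<a_r^C$. All the constants used are effective. Formula (\ref{formula}) now follows from Theorem~\ref{CY}.

Finally, let $a_2\le2a_1$. If $a_1>2^{4M}$, then $0<\al_2/\al_1-1<1/(4M)$, and we can take $p=q=1$. Otherwise $a_2^q=O(1)$. In both cases $a_2^q\ll a_r$. Since $\ln a_r\ge\ln3>1$, the bound (\ref{tbound}) gives $t<a_r^r(\ln a_r)^C$. \qed

\section{The Proof of Theorem~\ref{sharp}}

By Lemma~\ref{hall}, we need deficient sets of both colors. We use two kinds. First, a color class containing more than half of $\tr_c$ is deficient. Second, for $i<j$ and $N\in\N$ consider the diagonal
$$D_{ij}(N)=\{ke_i+(N-k)e_j:\ 0\le k\le N\}.$$
Suppose that
\begin{equation}\label{diagdef}
N\al_j\le c<N\al_i+\al_1.
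\end{equation}
Then its $N+1$ points lie in $\tr_c$, and their only neighbors in $\tr_c$ are the $N$ points of $D_{ij}(N-1)$. So $D_{ij}(N)$ is deficient.

\begin{lemma}\label{exc} Let $r\ge3$, $\delta>0$ and $0<\al_1<\dots<\al_r$. Put $\eps_i=\al_i-\al_1$ and $\kappa=\eps_2/\eps_3$. Suppose that $\kappa\le1-\delta$ and $|\kappa-1/2|\ge\delta$. There is $N_0(\delta)$ such that, for every integer $N\ge N_0(\delta)$ with $N\eps_r<\al_1$, some $c\ge N\al_1$ is exceptional.
\end{lemma}

\begin{proof}
Let $c=N\al_1+\tau$, where $0\le\tau\le N\eps_2$. Since $N\eps_r<\al_1$, the simplex $\tr_c$ consists of all points with $|x|<N$ and of the points with $|x|=N$ and $\sum\eps_ix_i\le\tau$. By (\ref{diagdef}),
\begin{align*}
D_{12}(N)&\ \text{ is deficient if }\ \tau=N\eps_2,\\
D_{r-1,r}(N-1)&\ \text{ is deficient if }\ \tau<(N-1)\eps_{r-1}.
\end{align*}
These diagonals have opposite colors. If $r\ge4$ and $N>1/\delta$, then $N\eps_2<(N-1)\eps_3\le(N-1)\eps_{r-1}$. So both are deficient for $\tau=N\eps_2$.

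Let $r=3$, and let $\tau=N'\eps_2$ with $N'\in\{N-2,N\}$. The number of points of $\tr_c$ with $|x|=N$ is
$$\sum_{k=0}^{N'}(\lfloor\kappa k\rfloor+1)=\frac{\kappa N^2}2+O(N).$$
Also
$$\sum_{k=0}^{N-1}(-1)^{N-1-k}\binom{k+2}2=N+(N-2)+\cdots=\frac{N^2}4+O(N).$$
Therefore
$$\sum_{x\in\tr_c}(-1)^{N-|x|}=\left(\kappa-\frac12\right)\frac{N^2}2+O(N).$$
Let $N$ be large in terms of $\delta$. If $\kappa\le1/2-\delta$, take $N'=N$. Then $D_{12}(N)$ is deficient, and the opposite color is in the majority. If $\kappa\ge1/2+\delta$, take $N'=N-2$. Then $D_{23}(N-1)$ is deficient, and again the opposite color is in the majority.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) On the region $\Omega=\{0<u_1<\dots<u_r<1\}$ put $\kappa(u)=\ln(u_2/u_1)/\ln(u_3/u_1)$. The open sets
$$\Omega_\delta=\{u\in\Omega:\ u_1>\delta,\ \kappa(u)<1-\delta,\ |\kappa(u)-1/2|>\delta\}$$
increase as $\delta\to0$. Their union is all of $\Omega$ except the null set $u_2^2=u_1u_3$.

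Suppose that $(a_1/X,\dots,a_r/X)\in\Omega_\delta$, and take $\al_i=\ln a_i$. Then $\eps_r<\ln(1/\delta)$ and $\al_1>\ln(\delta X)$. For $X$ large in terms of $\delta$, Lemma~\ref{exc} gives an exceptional $c$, and so $\ol\rho(A)>\ol\sigma(A)$. Letting $X\to\infty$ and then $\delta\to0$, we see that only $o(X^r)$ sets $A$ with $a_r\le X$ satisfy $\ol\rho(A)=\ol\sigma(A)$. On the other hand, the pairwise coprime $r$-tuples have positive density in $\N^r$ \cite{Toth}. So there are $\gg X^r$ sets $A$ in all.

(ii) Let $h_1=0$, $h_2=1$ and $h_i=i$ for $3\le i\le r$. For a large integer $k$ put
$$a_i=(k+h_i)\,r!+1.$$
A prime dividing two of these numbers divides their difference. It therefore divides $r!$, which is impossible. So the $a_i$ are pairwise coprime. As $k\to\infty$, we have $a_r/a_1\to1$ and $\kappa\to1/3$. Also $\eps_r\le r\cdot r!/a_1$. Thus Lemma~\ref{exc} applies with $\delta=1/10$ and
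$$N=\left\lfloor\frac{a_1\ln a_1}{2r\cdot r!}\right\rfloor.$$
The exceptional simplex contains all points with $|x|<N$. So its size $t$ is at least $N^r/r!\gg(a_r\ln a_r)^r$.
\end{proof}

\begin{rem}\label{ties} Theorem~\ref{geom} fails for the weights $(3,3,5,\dots,5)$ when $r\ge3$. For $c\in\N$, the number of white points of $\tr_c$ minus the number of black points is the coefficient of $z^c$ in
$$\frac1{(1-z)(1+z^3)^2(1+z^5)^{r-2}}.$$
All poles lie on the unit circle. The pole $z=-1$ has order $r$, and the others have smaller order. So the coefficient has sign $(-1)^c$ for large $c$. If $c=3N+1$, then $D_{12}(N)$ is deficient by (\ref{diagdef}), and for large $N$ it has the minority color. Hence all large $c\equiv1\pmod3$ are exceptional.
\end{rem}

\section{The Proof of Theorem~\ref{none}}

Let $k$ be a large integer. Take $a_1=2$, and for $2\le i\le r$ let $a_i$ be the least prime exceeding $2^{\pi^{i-2}(k+\sqrt2)}$. By the prime number theorem, the weights $\al_i=\ln a_i$ satisfy
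$$\al_i/\al_1=\pi^{i-2}(k+\sqrt2)+o(1)\qquad(2\le i\le r)$$
as $k\to\infty$. We show that for large $k$ there is no exceptional $c$.

Suppose that $c$ is exceptional. The parameters $\lambda$ and $K$ are bounded independently of $k$. Since $\al_2/\al_1$ tends to $\sqrt2$ in $\R/\Z$, Proposition~\ref{quant} applies with one value of $L$ for all large $k$. Hence $c/\al_r=O(1)$. So the coordinates $x_2,\dots,x_r$ are bounded on $\tr_c$, and the number $J$ of columns is $O(1)$. A single column is not exceptional, so $J\ge2$.

The powers of $\pi$ are linearly independent over the rationals. Therefore the lengths of any two columns differ by at least some integer $h(k)$, where $h(k)\to\infty$. Call a column \emph{long} if it has at least $h(k)$ points. All columns but at most one are long. In particular the column through the origin, being the longest, is long.

Take $P$, $Q$, $\psi$ and $F$ as in Section~2. We have $F(c)>0$ and $F(c-\al_1)\ge F(c)-J$. So (\ref{b3}) gives $E_1(c)\le R+J=O(1)$, and $E(c)=O(1)$ by Lemma~\ref{cut}(ii). For large $k$, one of the slices $\tr_c\cap\{x_1=h\}$ with $0\le h<h(k)$ therefore contains no cut edge. This slice is connected, so by symmetry we may assume that it lies in $Q$. Then no long column is contained in $P$.

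Consider a column not contained in $P$. By (\ref{ends}), each maximal segment of $P$ in it has a black end. So the sum of $\psi$ over this column is at most $0$. Since $F(c)>0$, there must be a column that is not long, lies in $P$, and has sum $1$. Every other column then has sum $0$.

The bottom point $y$ of this column is white, and $y\ne0$. Choose $j\ge2$ with $y_j\ge1$. The neighbor $y-e_j$ is a black point of $P$, and it is the bottom point of a long column. The maximal segment of $P$ in that column which starts at $y-e_j$ begins and ends with a black point. So that column has a negative sum, a contradiction.

Thus $f=g$ for all large $k$, and $\ol\rho(A)=\ol\sigma(A)$ by Theorem~\ref{CY}. \qed

\end{document}
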